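\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ove}{\overline}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A sharp quasisymmetric Denjoy--Riesz theorem]{Quasisymmetric rectifiability of uniformly disconnected sets in annularly connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a complete, doubling, annularly linearly connected metric space, every compact $c$-uniformly disconnected set lies on a quasicircle, and on a quasiarc with any prescribed endpoint, of bounded turning constant $O(c^2)$. We show that the order $c^2$ is optimal, and that both annular connectedness and uniform disconnectedness are necessary for the endpoint statement. This removes Ahlfors regularity, the Poincar\'e inequality and full connectedness from a theorem of Honeycutt and Vellis, and determines the exact range of exponents for which their conclusion holds.
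\end{abstract}

\maketitle

\section{Introduction}

By the Denjoy--Riesz theorem, one can pass an arc through any compact totally disconnected planar set. Whyburn \cite{W32} and Zippin \cite{Z32} showed that very little about the plane is relevant here: the same is true in every locally connected continuum without local cut points.

The quasisymmetric version of the problem asks for an arc that is controlled at all scales. Call an arc or a Jordan curve in a doubling space a \emph{$\lambda$-quasiarc} or a \emph{$\lambda$-quasicircle} if any two of its points $x,y$ lie on a subarc of diameter at most $\lambda d(x,y)$. These curves are exactly the quasisymmetric images of the interval and the circle, quantitatively \cite[Theorem 4.9]{TV80}. Call a finite sequence of points a \emph{$t$-sequence} if successive terms are at distance at most $t$. A set $E$ is \emph{$c$-uniformly disconnected}, $c\ge1$, if for all $t>0$ every $t$-sequence in $E$ has diameter at most $ct$. This is equivalent to the definition used in \cite{HV}, with the same constant.

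MacManus \cite{M99} proved that uniformly disconnected planar sets lie on quasicircles; see \cite{BV19} for $\R^n$. Honeycutt and Vellis obtained the following result in metric measure spaces.

\begin{Thm}[{\cite[Theorem 1.2]{HV}}]\label{thm:HV}
Suppose that $Q>2$ and that $X$ is complete, unbounded, Ahlfors $Q$-regular, fully connected, and supports a $(Q-1)$-Poincar\'e inequality. Then each compact uniformly disconnected subset of $X$ lies on a quasiarc.
\end{Thm}

Full connectedness is a global topological condition which fails, for instance, on tori. Whether it can be dropped is left open in \cite{HV}. The Poincar\'e inequality is used there to move curves off one another, which cannot be done in planar spaces.

The theorem of Whyburn and Zippin suggests that only a scale-invariant absence of local cut points should be needed. Write $A(p,r,R)=\{x: r\le d(p,x)\le R\}$. A connected metric space is \emph{$L$-annularly linearly connected}, $L\geq2$, if for all $p$ and $r>0$ any two points of $A(p,r,2r)$ are joined by a path in $A(p,r/L,Lr)$. Mackay \cite{Ma14} proved that in a complete doubling space with this property any $n$ points lie on a quasicircle whose constant depends only on $n$ and the constants of the space. Our main theorem contains both this result and Theorem \ref{thm:HV}. All ambient spaces are assumed to have more than one point.

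\begin{Thm}\label{thm:main}
Let $X$ be a complete, $M$-doubling, $L$-annularly linearly connected metric space. There is $C=C(L,M)$ such that the following hold for every compact $c$-uniformly disconnected set $E\subset X$.
\begin{enumerate}
\item $E$ lies on a $Cc^2$-quasicircle.
\item If $a,b\in X$ are distinct and $\diam(E\cup\{a,b\})\le 2c\,d(a,b)$, then $E$ lies on a $Cc^2$-quasiarc with endpoints $a$ and $b$.
\end{enumerate}
In particular, every $a\in X$ is an endpoint of a $Cc^2$-quasiarc containing $E$.
\end{Thm}

For the last assertion take $b\in E$ farthest from $a$, or any $b\neq a$ if $E\subset\{a\}$. No measure and no rectifiable curves are required, and $E$ may separate $X$. The theorem applies to the Sierpi\'nski carpet, the Menger sponge, and connected boundaries of hyperbolic groups without local cut points \cite{Ma10}. Since $n$ points form an $n$-uniformly disconnected set, it gives the bound $O(n^2)$ in Mackay's theorem. In the setting of \cite{HV} it yields the full range of exponents, with no topological hypothesis.

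\begin{Cor}\label{cor:PI}
Let $Q>1$ and $1\le p\le Q$. In a complete Ahlfors $Q$-regular space supporting a $p$-Poincar\'e inequality, every compact uniformly disconnected set lies on a quasiarc, quantitatively. For every other pair $p,Q\in[1,\infty)$ this statement is false.
\end{Cor}

\subsection{Sharpness}
Both geometric hypotheses of Theorem \ref{thm:main} are necessary for its last assertion.

\begin{Thm}\label{thm:iff}
Let $X$ be complete and doubling.
\begin{enumerate}
\item $X$ is annularly linearly connected if and only if there is $\lambda$ such that, for all $a,x,y\in X$, some $\lambda$-quasiarc with endpoint $a$ contains $x$ and $y$.
\item If $X$ is annularly linearly connected, then a compact set $E\subset X$ is uniformly disconnected if and only if there is $\lambda$ such that every $a\in X$ is an endpoint of a $\lambda$-quasiarc containing $E$.
\end{enumerate}
\end{Thm}

The prescribed endpoint matters in (1), as $X=\R$ shows; we do not classify the spaces in which the conclusion holds with free endpoints. The quadratic bound is also best possible, already among planar spaces.

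\begin{Thm}\label{thm:sharp}
There is a closed, $4$-annularly linearly connected set $X\subset\R^2$ with the following property. For each integer $n\ge10$ there is a compact $(80000\,n)$-uniformly disconnected set $E_n\subset X$ which lies on no $\lambda$-quasiarc in $X$ with $\lambda<n^2$.
\end{Thm}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects consequences of annular connectedness. Since $E$ may separate $X$, we cannot build the curve in the gaps of $E$ as is done in \cite{HV}. We obtain it instead as a limit of chains of continua that cover $E$. These are introduced in Section \ref{sec:chains}.

The difficulty is to refine a chain while keeping its non-consecutive links apart, with constants that do not deteriorate from one generation to the next. We scatter small closed chains along the old chain and splice them into one, and then we graft small clusters of $E$ onto the result. Section \ref{sec:merge} shows that both operations take a bounded number of rounds, however many pieces are involved. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Corollary \ref{cor:PI} and Theorem \ref{thm:iff} are proved in Section \ref{sec:nec}, and Theorem \ref{thm:sharp} in Section \ref{sec:example}.

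Improving a curve at one scale and passing to a limit is the scheme of Tukia \cite{T96} and Mackay \cite{Ma08}. Splicing is a metric form of the familiar way of joining two cycles in a graph by exchanging two edges.

\section{Preliminaries}\label{sec:prelim}

We write $N(A,r)$ and $\ove N(A,r)$ for the open and closed $r$-neighborhoods of $A$, and identify paths with their images. A continuum may be a single point. A space is \emph{$M$-doubling} if each ball is covered by $M$ balls of half the radius. Complete doubling spaces are proper. We often use that a finite graph of maximal degree $n$ can be properly colored with $n+1$ colors.

Until the end of Section \ref{sec:proof}, $X$ is as in Theorem \ref{thm:main}. Constants depend only on $L$ and $M$ unless we say otherwise.

\subsection{Connectors}

\begin{Lem}\label{lem:conn}
After replacing $L$ by $10L^2$, the following holds. For all $x,y,p\in X$ there is a path $\sigma$ from $x$ to $y$ with
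\[ \diam\sigma\le L\,d(x,y),\qquad \dist(p,\sigma)\ge L^{-1}\min\{d(p,x),d(p,y)\}. \]
\end{Lem}

\begin{proof}
We argue with the original $L$. Let $y\neq p$. By connectedness there are points $y_0=y,y_1,\dots$ with $d(p,y_j)=2^{-j}d(p,y)$. Joining them successively gives a path from $y$ to $p$ in $\ove B(p,Ld(p,y))$. So any two points $x,y$ are joined by a path of diameter at most $2Ld(x,y)$.

Now let $d(p,x)\le d(p,y)$. The path just found will do if $p=x$ or $d(p,x)\ge4Ld(x,y)$. Otherwise follow the $y_j$ up to the last one with $d(p,y_j)\ge d(p,x)$, and join that point to $x$. This path lies in $A(p,d(p,x)/L,Ld(p,y))$, so its diameter is at most $2L(4L+1)d(x,y)$.
\end{proof}

From now on $L$ is the enlarged constant. A \emph{connector} from $x$ to $y$ is a path between them of diameter at most $Ld(x,y)$. The closure of a union of connectors issuing from $x$ is connected. Hence for every $r>0$ there is a continuum $Z$ with
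\begin{equation}\label{eq:ball}
\ove B(x,r)\subset Z\subset\ove B(x,Lr).
\end{equation}

\subsection{Tiles}
The next lemma is a variant of a construction in \cite{Ma08}.

\begin{Lem}\label{lem:tiles}
There is $\theta\in(0,1)$ such that, for each $h>0$, every compact set $Z\subset X$ is covered by finitely many continua of diameter at most $h$, called tiles, any two of which either intersect or are at distance at least $\theta h$.
\end{Lem}

\begin{proof}
Let $V$ be a maximal $h/(4L)$-separated subset of $Z$. For $z\in V$ take a continuum $T_z$ with $\ove B(z,h/(4L))\subset T_z\subset\ove B(z,h/4)$. Color the pairs $\{z,z'\}\subset V$ with $0<d(z,z')\le2h$ with a bounded number $m$ of colors, so that pairs of one color are disjoint.

Put $t_j=(10L)^{-j}h$. For $j=1,\dots,m$ in turn, and for each pair of color $j$ with $\dist(T_z,T_{z'})<t_j$, add to $T_z$ a connector between nearest points of the two sets. After stage $j$ each set grows by at most $\sum_{i>j}Lt_i\le t_j/9$. So the final sets satisfy $T_z\subset B(z,h/2)$, and a pair of color $j$ that was not joined stays at distance at least $7t_j/9$. Uncolored pairs are at distance at least $h$.
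\end{proof}

\subsection{Pairs of separated paths}
We use the following case of a theorem of Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite[Theorem 2]{AHJKW}, found independently, with another constant, by Georgakopoulos and Papasoglu \cite{GP}. \emph{If $\mathcal A,\mathcal B$ are sets of vertices in a finite graph, then either there are two $\mathcal A$--$\mathcal B$ paths at graph distance at least $2$, or some ball of radius $258$ meets all $\mathcal A$--$\mathcal B$ paths.} It gives a short proof of a form of Mackay's arc splitting \cite{Ma10}.

\begin{Lem}\label{lem:two}
There is $\beta\in(0,1)$ with the following property. If $A,B\subset X$ are continua of diameter at least $h>0$ and $\sigma$ is a path from $A$ to $B$, then there are paths $P,Q\subset N(\sigma,h)$ from $A$ to $B$ with $\dist(P,Q)\ge\beta h$.
\end{Lem}

\begin{proof}
Put $\delta=h/(8L)$. We claim that for every $p\in X$ some path from $A$ to $B$ in $\ove N(\sigma,h/4)$ avoids $B(p,\delta/(2L))$. The set $A$ contains a point at distance $\delta$ from the initial point of $\sigma$, and one of these two points lies outside $B(p,\delta/2)$. The same holds for $B$. Adding connectors to $\sigma$, we get a path from $A$ to $B$ in $\ove N(\sigma,h/8)$ with both ends outside this ball. If it enters the ball, use Lemma \ref{lem:conn} to replace the part between its first and last points at distance $\delta/2$ from $p$. This proves the claim.

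Cover $\ove N(\sigma,h/4)$ by tiles at scale $h'=\delta/(520L)$ and form their intersection graph. Let $\mathcal A$ and $\mathcal B$ consist of the tiles meeting $A$ and $B$. The tiles in a graph ball of radius $258$ lie in some $\ove B(p,259h')$. By the claim, no such graph ball meets all $\mathcal A$--$\mathcal B$ paths. So there are two disjoint connected unions of tiles, each meeting $A$ and $B$. They are at distance at least $\theta h'$. Joining fine sequences in them by connectors gives $P$ and $Q$ at distance at least $\theta h'/2$.
\end{proof}

\section{Chains of continua}\label{sec:chains}

An \emph{open chain} is a nonempty finite sequence of continua, called \emph{links}, in which consecutive links intersect. A \emph{closed chain} is a cyclic sequence of at least four continua with the same property. A \emph{system} $\cS$ is a finite family of chains, called \emph{members}. We write $|C|$ and $|\cS|$ for the union of the links of a chain or system. The \emph{mesh} is the largest diameter of a link. A chain or system is \emph{$\tau$-separated} if any two distinct links are at distance at least $\tau$, unless they are consecutive links of one member. This property persists when $\tau$ is decreased.

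We prove both parts of Theorem \ref{thm:main} together. In part (1) we may assume that $E$ has at least two points, and we put $\Delta=\diam E$ and $I=\R/\mathbb Z$. In part (2) we put $\Delta=d(a,b)$ and $I=[0,1]$. The scales $\tau,h,r$ below are always at most $\Delta$.

A \emph{main chain} $\Gamma$ is a closed chain in part (1). In part (2) it is an open chain with $a$ in its first link and $b$ in its last. It comes with a partition of $I$ into nondegenerate intervals, assigned in order to its links. We write $\Gamma(u)$ for the link whose interval contains $u$. Every system has one distinguished member which is a main chain. A system has \emph{type S} if all its other members are closed chains, and \emph{type G} if each of its other members is a single link. The letters stand for splicing and grafting.

\begin{Lem}[Refinement]\label{lem:refine}
Let $\cS$ be a $\tau$-separated system of type S and let $h\le\tau/3$. One can replace each link $K$ by a nonempty block of consecutive links, each meeting $K$ and of diameter at most $h$, so as to obtain a $\theta h$-separated system of type S.
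\end{Lem}

The interval of a link of the main chain is subdivided among its block.

\begin{proof}
Cover $|\cS|$ by tiles at scale $h$. Choose a junction point in each intersection of consecutive links, and use $a,b$ as junction points at the ends of an open main chain. Since $K$ is connected, its two junction points are joined by a sequence of successively intersecting tiles that meet $K$. Take this sequence as the block of $K$.

Tiles in blocks that are neither equal nor consecutive are at distance at least $\tau-2h>0$. So if two non-consecutive terms intersect, they lie in one block or in two consecutive blocks. Delete the terms between them within those blocks. No block is emptied, and the end terms of an open chain survive. When no further deletion is possible, non-consecutive terms are disjoint tiles.
\end{proof}

\begin{Lem}[Small closed chains]\label{lem:seed}
For $z\in X$ and $h\le\Delta$ there is a $\beta h/(40L^2)$-separated closed chain $C$ with $z\in|C|\subset B(z,h)$.
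\end{Lem}

\begin{proof}
Take $y$ with $d(y,z)=\delta:=h/(10L)$. Let $A$ be a connector from $z$ to a point at distance $\delta/(4L)$ from $z$, and define $B$ likewise at $y$. Then $\dist(A,B)\ge\delta/2$. Apply Lemma \ref{lem:two} at scale $\delta/(4L)$ to a connector from $z$ to $y$, and let $C=(A,P,B,Q)$.
\end{proof}

\begin{Lem}[Bridges]\label{lem:bridge}
Suppose that the members of $\cS$ are at mutual distance greater than $2t$, and that $x,y$ lie on different members. There is a path $\sigma\subset\ove B(x,Ld(x,y)+Lt)$, from a point $p$ of the member containing $x$ to a point $q$ of another member, each point of which is at distance at least $t$ from $|\cS|$ or at most $Lt$ from $\{p,q\}$.
\end{Lem}

\begin{proof}
Follow a connector from $x$ to $y$. Start at the last time it is at distance $t$ from the member containing $x$, and stop at the first later time it is at distance $t$ from another member. Add connectors from the two ends to nearest points of these members.
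\end{proof}

\section{Merging chains}\label{sec:merge}

\subsection{One round}
The next lemma merges members at many distant places simultaneously. We call one application of it a \emph{round}.

\begin{Lem}\label{lem:round}
There is $\gamma\in(0,\frac12]$ with the following property. Let $\tau\le h\le R/100$. Let $\cS$ be a $\tau$-separated system with main chain $\Gamma$, either of type G, or of type S with mesh at most $h$. Let $(x_i,y_i)$ be finitely many pairs such that $x_i$ and $y_i$ lie on different members, $d(x_i,y_i)\le R$, and $d(x_i,x_j)\ge10LR$ for $i\ne j$. Put $B_i=B(x_i,2LR)$.

Then there is a $\gamma\tau$-separated system $\cS'$ of the same type, and a map $C\mapsto C'$ from the members of $\cS$ onto those of $\cS'$, such that $\Gamma'$ is the main chain and the following hold.
\begin{enumerate}[(a)]
\item For each $i$, the member containing $x_i$ has the same image as some other member meeting $B_i$.
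\item $|C|\subset\ove N(|C'|,5h)$ for every member $C$.
\item Each member of $\cS'$ is covered by the $\tau$-neighborhoods of its preimages and the balls $B_i$ for which $x_i$ lies on one of its preimages.
\item In type S, the mesh of $\cS'$ is at most $h/2$. For each $u\in I$, either $\Gamma'(u)\subset N(\Gamma(u),\tau)$, or $\Gamma(u)\cup\Gamma'(u)$ lies in one component of
\[ W=\bigcup_iB_i\cup\bigcup_{C\ne\Gamma}N(|C|,\tau). \]
\item In type G, $\Gamma'(u)$ is the union of $\Gamma(u)$, some non-main members, and some paths in the balls $B_i$. Each member is either unchanged, or it meets $\bigcup_iB_i$ and its image contains some $x_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $t=\tau/(100L)$. The balls $B_i$ are at mutual distance at least $6LR$.

\emph{Type G.} Lemma \ref{lem:bridge} gives a bridge $\sigma_i\subset B_i$ for each pair. View the bridges as edges of a multigraph whose vertices are the members, and keep a spanning forest. A tree not containing $\Gamma$ becomes a single link, the union of its members and bridges. In the tree containing $\Gamma$, each branch at $\Gamma$, with its bridges, is added to one link of $\Gamma$ containing the point where the branch is attached. Each member is mapped to the result of its tree. Properties (a), (b), (c) and (e) are immediate.

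Consider two distinct new links that are not consecutive. An old link in the second is neither equal nor consecutive to any old link in the first. So it is at distance at least $\tau$ from those old links, and at least $\min\{t,\tau-Lt\}=t$ from the bridges in the first. Different bridges are far apart. Thus $\cS'$ is $t$-separated.

\emph{Type S. Step 1: bridges.} Put $h_1=\beta t/100$ and $w=\theta h_1/(10L)$. Refine $\cS$ at scale $h_1$ to a $\theta h_1$-separated system $\cS_1$. Blocks that are neither equal nor consecutive are at distance at least $\tau/2$, and two consecutive blocks together have diameter at most $3h$. Each member of $\cS_1$ has diameter at least $\tau$, since it contains $a,b$ or meets two non-consecutive old links.

Move $x_i,y_i$ by at most $h$ onto the refined members, and apply Lemma \ref{lem:bridge} to $\cS_1$. The resulting bridge $\sigma_i$ lies in $\ove B(x_i,LR+4Lh)$, where $x_i$ denotes the original point. Hence
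\begin{equation}\label{eq:local}
N(\sigma_i,20h)\subset B_i.
\end{equation}
As before, keep a spanning forest of bridges.

\emph{Step 2: surgery.} Let $\sigma$ be a kept bridge, from $p\in|C|$ to $q\in|D|$, where $C,D\in\cS_1$. Lemma \ref{lem:two} gives paths $P,Q\subset N(\sigma,t/2)$ from $|C|$ to $|D|$ with $\dist(P,Q)\ge50h_1$. A point of $P\cup Q$ within $t/2$ of $|\cS_1|$ is within $2Lt=\tau/50$ of $p$ or $q$. Trim each path so that it runs from its last point at distance $w$ from $|C|$ to its next point at distance $w$ from $|D|$. Then
\begin{equation}\label{eq:w}
\dist(P\cup Q,|\cS_1|)\ge w,
\end{equation}
the initial points are within $\tau/50$ of $p$, and the terminal points are within $\tau/50$ of $q$.

Let $K_P,K_Q$ be links of $C$ at distance $w$ from the initial points of $P,Q$. Then
\[ 0<48h_1-2w\le\dist(K_P,K_Q)\le\tau/25+2w<\tau/2. \]
So these links are neither equal nor consecutive, but they lie in one block or in two consecutive blocks. Delete the links between them within those blocks. Enlarge $K_P$ and $K_Q$ by connectors of diameter at most $Lw$ to the initial points of $P$ and $Q$. Do the same on $D$. Finally, insert $P$ and $Q$ as new links, each consecutive to the two enlarged links at its ends.

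This operation turns two closed chains into one closed chain. It turns an open chain and a closed chain into one open chain with the same ends. By \eqref{eq:local}, the operations at different bridges take place in different balls $B_i$. Because the bridges form a forest, performing them one after another always joins two different chains. So each tree becomes one chain. At a bridge with an end on the main chain, distribute the intervals of the links deleted from the main chain among all the links that end up in their place.

The resulting system is $w$-separated. Indeed, non-consecutive surviving links, enlarged or not, are at distance at least $\theta h_1-2Lw\ge w$. The link $P$ is at distance at least $50h_1-Lw\geq w$ from $Q$ and the connectors attached to $Q$, and vice versa. Additions at different bridges are far apart, and \eqref{eq:w} covers the remaining cases.

\emph{Step 3: conclusion.} Refine at scale $w/3$ to obtain $\cS'$. It is $\theta w/3$-separated and has mesh at most $h/2$. Properties (a) and (c) follow from the choice of the forest, \eqref{eq:local}, and $h_1+Lw+w/3<\tau$. A point of an old member is within $h$ of its refinement in $\cS_1$, hence within $4h$ of a surviving link of that refinement. This link has diameter at most $2h_1$ and meets the new member, which gives (b).

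For (d), suppose first that the link of $\cS_1$ with parameter $u$ survives. Then $\Gamma'(u)\subset N(\Gamma(u),\tau)$. If it is deleted at $\sigma_i$, then $\Gamma(u)\subset B_i$ by \eqref{eq:local}. The union of $\Gamma(u)$, the deleted run with its two enlarged neighbors, the links inserted in its place, and $\Gamma'(u)$ is then a connected subset of $W$.
\end{proof}

\subsection{Boundedly many rounds}
When several rounds are performed, the successive images of a member are its \emph{descendants}.

\begin{Prop}\label{prop:link}
Let $\tau\le r/100$. Let $\cS$ be $\tau$-separated, either of type G, or of type S with mesh at most $r/100$. Let $Z\subset\ove N(|\cS|,r)$ be a finite union of continua $Z_j$. There is a sequence of rounds, whose number is bounded in terms of $L$, $M$ and $r/\tau$, after which, for each $j$, all members of $\cS$ meeting $\ove N(Z_j,r)$ have the same descendant.

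Round $k=0,1,\dots$ uses the separation $\gamma^k\tau$ and the parameters $h_k=2^{-k}r/100$ and $R=5r$. Its balls $B_i$ lie in $N(Z,12Lr)$, and its points $x_i$ lie on descendants of members meeting $\ove N(Z,r)$.
\end{Prop}

\begin{proof}
Take a maximal $\tau$-separated subset of $|\cS|\cap\ove N(Z,r)$ and call its points \emph{marks}. Each point of $|\cS|\cap\ove N(Z,r)$ is at distance less than $\tau$ from a mark, which must lie on the same member. So the open balls of radius $2r$ about the marks cover $Z$, and each member meeting $\ove N(Z_j,r)$ has a mark whose ball meets $Z_j$. Since $Z_j$ is connected, it suffices to give a common descendant to the members of $x$ and $y$ for every ordered pair $(x,y)$ of marks with $d(x,y)<4r$.

Color these pairs so that distinct pairs of one color have first entries at distance at least $60Lr$. The number of colors is bounded in terms of $L,M,r/\tau$. We treat the colors in turn. After round $k$ we move each mark by at most $5h_k$ onto the image of its member, using (b). In total a mark moves by at most $r/10$.

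For a given color, apply Lemma \ref{lem:round} repeatedly to the current positions of those pairs of this color whose two marks are still on different members. The hypotheses hold with $R=5r$. The ball $B_i$ of a pair lies in $B(x,11Lr)\subset N(Z,12Lr)$, where $x$ is the original position of its first mark.

Fix such a pair. Let $\nu_k$ be the number of members meeting $B(x,11Lr+2h_k)$ at the start of round $k$. This ball misses the balls $B_i$ of the other pairs. As $\gamma^k\tau+2h_{k+1}\le2h_k$, property (c) shows that each member counted by $\nu_{k+1}$ has a preimage counted by $\nu_k$. If the pair is used in round $k$, then by (a) two members counted by $\nu_k$ have the same image. Thus $\nu_{k+1}\le\nu_k-1$.

If the color starts at round $k$, then by doubling $\nu_k$ is bounded in terms of $L$, $M$ and $r/(\gamma^k\tau)$, uniformly over the pairs. This bounds the number of rounds spent on the color. Induction on the colors completes the proof.
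\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Splicing}
We first make a main chain pass close to every point of some given continua.

\begin{Lem}\label{lem:fill}
Let $\tau\le r/100$ and let $\Gamma$ be a $\tau$-separated main chain of mesh at most $r/100$. Let $Z$ be a finite union of continua $Z_j$ at mutual distance at least $100Lr$, with $\dist(Z_j,|\Gamma|)\le r$. There is a $\tau'$-separated main chain $\Gamma'$ of mesh at most $r/100$, with $r/\tau'$ bounded in terms of $L,M,r/\tau$, such that
\begin{enumerate}[(i)]
\item $|\Gamma|\subset\ove N(|\Gamma'|,r/10)$ and $Z\subset N(|\Gamma'|,2r)$;
\item for each $u$, either $\Gamma'(u)\subset N(\Gamma(u),r)$, or $\Gamma(u)\cup\Gamma'(u)\subset N(Z_j,14Lr)$ for some $j$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a maximal $r$-separated subset of $Z\setminus\ove N(|\Gamma|,r)$. At each of its points place a closed chain from Lemma \ref{lem:seed} with $h=r/200$. Together with $\Gamma$ these form a system $\cS$ of type S, with separation at least a constant multiple of $\tau$, and $Z\subset\ove N(|\cS|,r)$. Proposition \ref{prop:link} merges $\cS$ into a single chain $\Gamma'$. By (b) we have $|\cS|\subset\ove N(|\Gamma'|,r/10)$, which gives (i).

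The separation parameters of the rounds sum to at most $r/50$. By (c) and induction, the set $W$ of every round lies in $N(Z,13Lr)$. So each of its components lies in a single $N(Z_j,13Lr)$. Fix $u$. The rounds in which the first alternative of (d) holds move the link with parameter $u$ by at most $r/50$ in total. In any other round, the old and the new link lie in the same $N(Z_j,13Lr)$. As the $Z_j$ are far apart, $j$ is the same for all such rounds. Since $\diam\Gamma(u)\le r/100$, (ii) follows.
\end{proof}

\subsection{Grafting}
This is the only step that uses uniform disconnectedness.

\begin{Lem}\label{lem:catch}
There are $H\geq1$ and $s_1>0$ with the following property. If $\tau\le r$ and $\Gamma$ is a $\tau$-separated main chain with $E\subset N(|\Gamma|,3r)$, then there is an $(s_1\tau/c)$-separated main chain $\Gamma'$ with $E\subset|\Gamma'|$ and $\Gamma(u)\subset\Gamma'(u)\subset N(\Gamma(u),Hr)$ for all $u$.
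\end{Lem}

\begin{proof}
Cover $E\cup|\Gamma|$ by tiles at scale $\rho=\tau/(20c)$. A \emph{cluster} is a component of the union of the tiles meeting $E$. Any two points of $E$ in one cluster are joined by a $2\rho$-sequence in $E$. So clusters have diameter at most $2c\rho+2\rho\le\tau/5$.

Replace each link of $\Gamma$ by the union of the tiles meeting it, and then add the clusters meeting this union. Links grow by at most $\tau/4$, so non-consecutive links remain disjoint. Regard each remaining cluster as a chain with one link. All these sets are unions of tiles, so we have a $\theta\rho$-separated system of type G covering $E$.

Let $V$ be a maximal $r$-separated subset of $E$. For $v\in V$, \eqref{eq:ball} gives a continuum $Z_v$ with $\ove B(v,3r)\subset Z_v\subset\ove B(v,3Lr)$. These continua cover $E$, and each meets $|\Gamma|$. Color $V$ with a bounded number of colors so that points of one color are at least $100Lr$ apart. We treat the colors in turn, keeping the property that all non-main members are clusters.

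Let $\cS$ be the current system and $Z$ the union of the $Z_v$ of the current color. Add the points of a maximal $\rho$-separated subset of $Z\setminus\ove N(|\cS|,\rho)$ as new members. Apply Proposition \ref{prop:link} with $\rho$ in place of $r$. All members meeting $\ove N(Z,\rho)$ are absorbed by the main chain. By (e) and the last assertion of the proposition, every cluster is either absorbed or unchanged, and every absorbed cluster meets $N(Z,12L\rho)$. So everything added to the main chain lies in
\[ \ove N(Z,12L\rho+\tau/5)\subset\bigcup_v\ove B(v,4Lr), \]
where $v$ ranges over the current color. These closed balls are disjoint and links are connected. Hence a link gains points only in balls that it already meets, and it grows by at most $8Lr$.

After the last color the main chain covers $E$. Initially the ratio of $\rho$ to the separation is $1/\theta$. By induction on the colors, this ratio stays bounded in terms of $L$ and $M$ only.
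\end{proof}

\subsection{From one generation to the next}

\begin{Prop}\label{prop:gen}
There is $s\in(0,\frac1{100}]$ with the following property. Let $\Gamma$ be a $\tau$-separated main chain covering $E$. Then there is an $(s\tau/c)$-separated main chain $\Gamma'$ covering $E$, of mesh at most $\tau/100$, such that for each $u$ we have $\Gamma'(u)\subset N(K,\tau/100)$ for some link $K$ of $\Gamma$ at most three places from $\Gamma(u)$.
\end{Prop}

\begin{proof}
Put $r=\tau/(100(14L+4+2H))$. Refine $\Gamma$ at scale $r/100$ to get $\Gamma^0$, which meets every link of $\Gamma$. Divide the links of $\Gamma$ into three classes, none containing two consecutive links. Apply Lemma \ref{lem:fill} three times, with these classes as the families $\{Z_j\}$, to obtain $\Gamma^1,\Gamma^2,\Gamma^3$. By (i), the hypotheses remain valid and $|\Gamma|\subset N(|\Gamma^3|,3r)$. The separation of $\Gamma^3$ is at least a constant multiple of $r$.

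We claim that $\Gamma^j(u)\subset N(K,(14L+j)r)$ for a link $K$ of $\Gamma$ at most $j$ places from $\Gamma(u)$. This holds for $j=0$. If the first alternative in (ii) holds at the next step, keep $K$. Otherwise $\Gamma^j(u)\cup\Gamma^{j+1}(u)\subset N(K',14Lr)$ for a link $K'$ of $\Gamma$. Then $\dist(K,K')\le(28L+j)r<\tau$, so $K'$ is equal or consecutive to $K$. This proves the claim.

Lemma \ref{lem:catch} applied to $\Gamma^3$ now gives $\Gamma'$. Its mesh is at most $r/100+2Hr\le\tau/100$, and $(14L+3+H)r\le\tau/100$.
\end{proof}

\subsection{The limit curve}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ball} there is a continuum $Z_0$ of diameter at most $4Lc\Delta$ which contains $E$, and also $a,b$ in part (2). We first find an $(s\Delta/c)$-separated main chain $\Gamma_1$ of mesh at most $\Delta/100$ with $E\subset|\Gamma_1|\subset N(Z_0,\Delta/100)$. In part (2), apply Proposition \ref{prop:gen} with $\tau=\Delta$ to the chain whose only link is $Z_0$. In part (1), take $r$ as in the proof of that proposition with $\tau=\Delta$. Start with the chain of Lemma \ref{lem:seed} at a point of $Z_0$, with $h=r/200$. Apply Lemma \ref{lem:fill} with $Z=Z_0$ and then Lemma \ref{lem:catch}, decreasing $s$ if necessary.

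Put $\tau_k=(s/c)^k\Delta$ and $m_k=\tau_{k-1}/100$. Iterating Proposition \ref{prop:gen} gives $\tau_k$-separated main chains $\Gamma_k$ of mesh at most $m_k$ that cover $E$. We have $\Gamma_{k+1}(u)\subset N(\Gamma_k(u),4m_k)$. So the sets $\Gamma_k(u)$ converge to a point $f(u)$, and
\begin{equation}\label{eq:f}
\dist(f(u),\Gamma_k(u))\le5m_k.
\end{equation}
Near any parameter, $\Gamma_k(\cdot)$ takes at most two values, which are consecutive links. Hence $f:I\to X$ is continuous. Every link has a parameter, so $E\subset\ove N(f(I),6m_k)$ for all $k$, and thus $E\subset f(I)$. In part (2), $f(0)=a$ and $f(1)=b$. Also $\diam f(I)\le5Lc\Delta$.

By Proposition \ref{prop:gen} and \eqref{eq:f}, $f(u)$ is within $6m_{k+1}<\tau_k/10$ of a link of $\Gamma_k$ at most three places from $\Gamma_k(u)$. Suppose that $\delta:=d(f(u),f(v))<\tau_k/2$, where $k\ge1$. The links so obtained for $u$ and $v$ are then at distance less than $\tau_k$, so they are equal or consecutive. Therefore $u$ and $v$ are joined by an interval $J\subset I$ on which $\Gamma_k(\cdot)$ runs through at most eight consecutive links. By \eqref{eq:f},
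\begin{equation}\label{eq:J}
\diam f(J)\le18m_k.
\end{equation}

If $\delta=0$, this holds for every $k$, so the fibers of $f$ are connected. A nonconstant continuous map of $I$ with connected fibers has as its image a Jordan curve in part (1), and an arc from $f(0)$ to $f(1)$ in part (2). If $\tau_{k+1}/2\le\delta<\tau_k/2$ for some $k\geq1$, then \eqref{eq:J} gives $\diam f(J)\le(c/s)^2\delta$. If $\delta\ge\tau_1/2$, then $\diam f(I)\le10Lc^2\delta/s$. The theorem follows with $C=\max\{s^{-2},10L/s\}$.
\end{proof}

\section{Proof of Corollary \ref{cor:PI} and Theorem \ref{thm:iff}}\label{sec:nec}

\begin{proof}[Proof of Corollary \ref{cor:PI}]
Let $Q>1$ and $p\le Q$. It is known that $X$ is then annularly linearly connected (see \cite{HK98,K07}), and we recall why. The space is quasiconvex \cite[Theorem 17.1]{C99} and $Q$-Loewner \cite[Theorem 5.7]{HK98}. Given $x,y\in A(z,r,2r)$, take paths of diameter at least $r/4$ that start at $x$ and $y$ and lie in $\ove B(x,r/4)$ and $\ove B(y,r/4)$. If they meet we are done. Otherwise the $Q$-modulus of the curves joining them is bounded below. Those curves that leave $A(z,r/L,Lr)$ have modulus $O((\log L)^{1-Q})$ by \cite[Lemma 7.18]{H01}. So for large $L$ one of them stays in this annulus. Theorem \ref{thm:main} now applies.

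For the other pairs, glue three copies of a complete geodesic $Q$-regular space with a $1$-Poincar\'e inequality at one point $o$. If $Q=1$, use half-lines; the resulting tripod supports a $1$-Poincar\'e inequality. If $p>Q>1$, use the spaces of \cite{L00}. The Morrey inequality \cite[Theorem 5.1]{HaK00}, applied in each copy, bounds $|u-u(o)|$ on balls centered at $o$ and so gives the $p$-Poincar\'e inequality for these balls. Any other ball lies in one copy or in a comparable ball centered at $o$, so the inequality holds for all balls. Finally, choose a point other than $o$ in each copy. No arc contains these three points, since removing $o$ from an arc leaves at most two components.
\end{proof}

The following observation is used here and in Section \ref{sec:example}.

\begin{Lem}\label{lem:jump}
If a point $z$ of a $\lambda$-quasiarc lies between the ends of a $t$-sequence on the arc, then $z$ lies on the subarc between two successive terms. This subarc has diameter at most $\lambda t$.
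\end{Lem}

\begin{proof}
The union of these subarcs is connected and contains both ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:main} gives the ``only if'' parts.

(1) The space is clearly connected. Let $x,y\in A(a,r,2r)$ lie on a $\lambda$-quasiarc starting at $a$, with $x$ before $y$. For $z$ between $x$ and $y$ we have $r\le d(a,x)\le\lambda d(a,z)$ and $d(x,z)\le4\lambda r$. So this subarc lies in $A(a,r/(6\lambda),6\lambda r)$.

(2) Let $x\ne y$ be the ends of a $t$-sequence in $E$, and let $\Gamma$ be a $\lambda$-quasiarc containing $E$. List the terms that lie between $x$ and $y$ on $\Gamma$ in order, as $x=y_0,\dots,y_m=y$. By Lemma \ref{lem:jump} this is a $\lambda t$-sequence. So some $a=y_j$ is at distance at least $d(x,y)/2-\lambda t$ from both $x$ and $y$.

Take a second $\lambda$-quasiarc containing $E$, with endpoint $a$. By symmetry we may assume that on it $x$ lies between $a$ and $y$. Lemma \ref{lem:jump}, applied to $y_j,\dots,y_m$, gives $k\ge j$ with $d(x,y_k)\le\lambda^2t$. On $\Gamma$ the point $a$ lies between $x$ and $y_k$, so $d(x,a)\le\lambda^3t$. Hence $d(x,y)\le4\lambda^3t$, and $E$ is $4\lambda^3$-uniformly disconnected.
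\end{proof}

\begin{Rem}
Doubling cannot be omitted from Theorem \ref{thm:main} if one wants quasisymmetric images of the interval. Give $\R^2$ the metric $\varphi(|x-y|)$, where $\varphi$ is a concave homeomorphism of $[0,\infty)$ with $\varphi(t)=1/\log(1/t)$ for small $t>0$. This space is complete and its annuli are path connected, but every arc in it has infinite Hausdorff dimension.
\end{Rem}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:example}

The set $E_n$ is a self-similar star. At each of its gaps, one side reaches through a narrow door into a room whose walls belong to the other side. Holes in $X$ force any path through the door to pass very close to $E_n$. We show that a quasiarc with $\lambda<n^2$ must therefore join the two sides of every gap locally, which is impossible on a star.

\subsection{The construction}
Fix $n\ge10$. The model segment $S_*=[-20,20]\times\{0\}$ has nine \emph{children}:
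\begin{itemize}
\item two \emph{left children}, $[-20,-1]\times\{0\}$ and $[-1,0]\times\{0\}$;
\item six \emph{walls}, namely $\{-1\}\times[\frac3n,1]$, $[-1,1]\times\{1\}$, $\{1\}\times[0,1]$ and their reflections in the horizontal axis;
\item the segment $[1,20]\times\{0\}$.
\end{itemize}
The last seven are the \emph{right children}. The \emph{door} of $S_*$ is $\{-1\}\times[-\frac3n,\frac3n]$, and its \emph{bar} is $\{-1\}\times[-\frac1n,\frac1n]$. Its \emph{beads} are the points $(-1,j/n^2)$ with $j\in\mathbb Z$, $|j|\le n$. Its two \emph{holes} are the open discs of radius $1/n$ about $(-1,\pm2/n)$.

Transfer these notions to any segment $S$ by a similarity from $S_*$ onto $S$, and denote its ratio by $\ell_S$. A child $T$ of $S$ has $\ell_S/60\le\ell_T\le\ell_S/2$. Let $R(S)$ and $R'(S)$ be the closed rhombi with long diagonal $S$ whose sides have slopes $\pm\frac12$ and $\pm\frac14$, respectively, relative to $S$. The following facts are read off from the model. For children $T$ of $S$ we have $R(T)\subset R(S)$ and $R'(T)\subset R'(S)$. The rhombi $R(T)$ miss the holes of $S$, and they meet one another and the door of $S$ only at endpoints of the children. The square $[-2,2]^2$ lies in the interior of $R'(S_*)$.

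Let $E_S$ be the intersection, over $k\geq0$, of the decreasing compact sets formed by the rhombi $R'(T)$ of the $k$th generation descendants of $S$ and the beads of all earlier generations, starting with $S$. Define $K_S$ in the same way with doors in place of beads. Then $K_S$ is a continuum in $R'(S)$, it is the union of $E_S$ and the doors, and $E_S$ contains the endpoints of $S$.

Take five segments of length $40$, the \emph{legs}, issuing at equal angles from $(100n,0)$. Their rhombi $R(S)$ have disjoint interiors. Let $E_n$ be the union of the sets $E_S$ of the legs. Let $X$ be the plane minus the holes of all legs and their descendants, for all $n\ge10$. Then $X$ is closed and $E_n\subset X$. A door meets $X$ only in its bar and its two endpoints, so
\begin{equation}\label{eq:K}
K_S\cap X\subset\ove N(E_S,\ell_S/n^2).
\end{equation}

\subsection{Annular connectedness}
Distinct holes satisfy $\dist(D,D')\ge\min\{\diam D,\diam D'\}$. This is clear for holes of one segment. Otherwise we may assume that $D$ belongs to $S$ and that $D'$ does not belong to a descendant of $S$. Then $D'$ misses the interior of $R(S)$, which contains $N(D,\ell_S)$.

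Let $p\in X$, and let $A$ be the Euclidean annulus $r\le|z-p|\le4r$. At most one hole $D_0$ has closure meeting both boundary circles, since two such holes would have diameters at least $3r$ and distance at most $2r$. For every other hole $D$, the set $\partial D\cap A$ is connected or empty.

As $p\notin D_0$, some ray from $p$ misses $D_0$. So any two points of $A\cap X$ are joined in $A\setminus D_0$ by two circular arcs and a radial segment. Replace each passage through a hole $D$ by an arc of $\partial D\cap A$. The diameters of the holes in a bounded region tend to zero, so the result is a path in $A\cap X$. The same detours applied to line segments show that $X$ is connected. Thus $X$ is $4$-annularly linearly connected.

\subsection{Uniform disconnectedness}
Fix $t>0$ and put $\ell=1000nt$. We show that $t$-sequences in $E_n$ have diameter at most $80\ell$. This is clear if $\ell\ge1$, so let $\ell<1$.

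Call a segment $S$ of the construction \emph{big} if $\ell_S>\ell$, and \emph{terminal} if it is not big but its parent is. The set $E_n$ is the union of finitely many \emph{pieces}: the sets $E_S$ for terminal $S$, and the sets of beads of big segments. Call the endpoints of terminal segments \emph{vertices}. They include the centers of the bars of big segments.

Distinct vertices are at least $\ell/n=1000t$ apart. Indeed, a vertex other than an end of a leg first appears on subdividing a big segment $S$. It is at distance at least $3\ell_S/n$ from the other vertices that appear then. It is at distance at least $\ell_S$ from the complement of $R(S)$, and the interior of $R(S)$ contains no further vertex of the same or an earlier generation.

For terminal $S$, divide $E_S$ into two halves. One consists of the beads of $S$ and the sets $E_T$ of the left children, and the other of the sets $E_T$ of the right children. The halves are at distance at least $\ell_S/n>16t$. Label each point of $E_S$ by the endpoint of $S$ in its half. Label each bead of a big segment by the center of its bar.

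Two points of one piece at distance at most $t$ have the same label. A point within $t$ of another piece is within $5t$ of its own label, for the following reasons. If $S$ is terminal, the other pieces miss the interior of $R(S)$, and the distance from $z\in R'(S)$ to $\partial R(S)$ is at least one fifth of its distance to the nearer endpoint of $S$. A bead of a big segment at distance $h$ from the center of its bar is at distance at least $h/2$ from all other pieces. So points of different pieces at distance at most $t$ have labels within $11t$ of each other, and these labels coincide.

Consequently all terms of a nonconstant $t$-sequence have the same label $v$. Terms in terminal pieces are within $40\ell$ of $v$. Consider a term which is a bead of a big segment $S$. If $\ell_S/n^2\le t$, it is within $nt$ of $v$. Otherwise it is within $2t$ of $v$, since a bead farther away has no other point of $E_n$ within distance $t$. So the sequence has diameter at most $80\ell=80000\,nt$.

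\subsection{The lower bound}
Suppose that $\Gamma\subset X$ is a $\lambda$-quasiarc containing $E_n$, with $\lambda<n^2$. Choose three legs $S$ such that no endpoint of $\Gamma$ lies in the interior of $R(S)$. Let $\mathcal F$ consist of these legs and their descendants. Let $\Gamma_S$ be the smallest subarc containing $E_S$, and put
\[ e=\sup_{S\in\mathcal F}\ \max_{z\in\Gamma_S}\frac{\dist(z,E_S)}{\ell_S}\le40\lambda. \]
We claim that $e\le4$.

Fix $S\in\mathcal F$ and apply a similarity so that $S=S_*$. Let $G_1$ be the union of the arcs $\Gamma_T$ of the left children and the subarcs between neighboring beads of $S$. Let $G_2$ be the union of the arcs $\Gamma_T$ of the right children. Both sets are connected, together they cover $E_S$, and they lie within $\max\{e/2,1\}$ of $E_S$. The origin $o$ belongs to $E_S\cap G_1$.

Let $Y\subset(-2,2)^2$ be the union of the door and the continua $K_T$ of the six walls. Every path from $o$ to the boundary of $[-2,2]^2$ meets $Y$. Otherwise we could replace each $K_T$ by a nearby polygonal path in the convex set $R(T)$, joining the endpoints of $T$ and still missing the given path. With the door, these would form a loop in $(-2,2)^2$ winding once around $o$, a contradiction.

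The endpoints of $\Gamma$ lie outside $[-2,2]^2$. So, following $\Gamma$ from $o$ in its two directions, we first meet $Y$ at points $z$ and $z'$, without leaving this square. Suppose that both lie on the bar. Inserting the beads between them gives an $n^{-2}$-sequence on $\Gamma$ from $z$ to $z'$. By Lemma \ref{lem:jump}, $o$ is then within $\lambda/n^2<1$ of the bar, which is false.

Hence one of the two points, say $z$, lies in $K_T\cap X$ for a wall $T$. By \eqref{eq:K}, a subarc of diameter less than $1$ joins $z$ to $E_T$. Thus a subarc in $B(o,4)$ joins $G_1$ to $G_2$. Its union with $G_1$ and $G_2$ is connected and contains $E_S$, so it contains $\Gamma_S$. It follows that $e\le\max\{e/2,4\}$. As $e$ is finite, the claim follows.

Number the three legs so that, on $\Gamma$, the outer endpoint $v_2$ of $S_2$ lies between those of $S_1$ and $S_3$. The arcs $\Gamma_{S_1}$ and $\Gamma_{S_3}$ share the center of the star, so their union contains $v_2$. By the claim, $\dist(v_2,E_{S_1}\cup E_{S_3})\le4$. But $v_2$ is at distance more than $30$ from $R'(S_1)\cup R'(S_3)$. This contradiction proves Theorem \ref{thm:sharp}. \qed

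\end{document}
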